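\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sm}{\setminus}
\newcommand{\IDP}{\textsc{Induced Disjoint Paths}}

\begin{document}

\title{Induced disjoint paths in theta-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theta is a subdivision of $K_{2,3}$, and a graph is theta-free if none of its induced subgraphs is a theta. The $k$-\IDP{} problem asks for paths that link $k$ given pairs of vertices, with no shared vertex and no edge between two different paths. Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c solved it in polynomial time, for fixed $k$, in graphs that exclude both thetas and wheels. We prove that excluding thetas is enough: on theta-free graphs the problem can be solved in time $f(k)\,n^{\mathcal O(k)}$. We also prove that on this class it is $\mathrm{W}[1]$-hard when parameterized by $k$, and that the exponent is optimal up to a factor $\mathcal O(\log k)$ under the Exponential Time Hypothesis.
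\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges, and $n$ is the number of vertices of the input graph. A \emph{theta} is a subdivision of $K_{2,3}$. A \emph{wheel} consists of a chordless cycle of length at least four and one further vertex with three or more neighbors on it. A graph is \emph{theta-free} (resp.\ \emph{wheel-free}) if no induced subgraph of it is a theta (resp.\ a wheel). Claw-free graphs, chordal graphs and even-hole-free graphs are all theta-free. We study the following problem.

\vspace{2ex}
\noindent\IDP\\
{\bf Instance:} A graph $G$ and disjoint pairs of vertices $\{s_1,t_1\},\ldots,\{s_k,t_k\}$.\\
{\bf Question:} Are there paths $P_1,\ldots,P_k$, with $P_i$ from $s_i$ to $t_i$, such that no two of them share a vertex or are joined by an edge?
\vspace{2ex}

When $k$ is fixed, we speak of $k$-\IDP. If edges between the paths are allowed, the problem is polynomial for fixed $k$ by the theorem of Robertson and Seymour~\cite{RS}. The induced version is $\mathrm{NP}$-complete already for $k=2$~\cite{bienstock}. For fixed $k$ it is polynomial on planar graphs~\cite{KK} and on claw-free graphs~\cite{FKLP}, where it is even fixed-parameter tractable~\cite{GPL}. Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{RTV} gave an $\mathcal O(n^{2k+6})$-time algorithm for (theta, wheel)-free graphs, based on their decomposition theorem for that class. The case of all theta-free graphs is stated as open by Aboulker, Bonnet, Picavet and Trotignon~\cite{ABPT} and by Martins and Trotignon~\cite{MT}.

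We settle this case. Theorem~\ref{th:main} solves \IDP{} on theta-free graphs in time $f(k)\,n^{\mathcal O(k)}$, and so in polynomial time for every fixed $k$. Polynomial algorithms follow for $k$-\textsc{in-a-Path}, $k$-\textsc{in-a-Cycle}, $k$-\textsc{in-a-Tree} and $H$-\textsc{Induced Topological Minor}. The constant in the exponent is very large, so on (theta, wheel)-free graphs the algorithm of~\cite{RTV} remains the faster one.

One cannot drop the other hypothesis of~\cite{RTV} instead, since finding a chordless cycle through two given vertices is $\mathrm{NP}$-hard on wheel-free graphs~\cite{DTT}. We also show that fixed-parameter tractability does not extend from claw-free to theta-free graphs, unless $\mathrm{FPT}=\mathrm{W}[1]$. Indeed, under the Exponential Time Hypothesis (ETH) there is no $f(k)\,n^{o(k/\log k)}$-time algorithm (Theorem~\ref{th:hard}).

\subsection*{Outline of the paper}

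Section~\ref{sec:strips} recalls the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}. It is the only decomposition theorem that we use.

In Section~\ref{sec:cutsets} we construct a polynomial family of vertex sets in a theta-free graph. For every induced union of paths $F$, any two non-adjacent vertices are separated by a member of the family that has a bounded number of vertices in $F$.

Section~\ref{sec:paths} contains the algorithm. It is a dynamic program over the components that remain when a bounded number of these sets are deleted. As in the container method of~\cite{ACPRS}, it works with a lexicographically optimal solution and improves its table in rounds. To show that it cannot get stuck, we combine the path argument of Gy\'arf\'as~\cite{gyarfas} with the three-in-a-tree theorem. This combination comes from work on graphs with no long claw~\cite{CPPT,majewski}.

The lower bounds are proved in Section~\ref{sec:hard}.

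\subsection*{Terminology and notation}

We identify induced subgraphs with their vertex sets. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$, and $N(X)=N[X]\sm X$. Sets $X$ and $Y$ are \emph{anticomplete} if $N[X]\cap Y=\emptyset$. They are \emph{complete} to each other if all edges between them are present. The largest size of a stable subset of $X$ is $\alpha(X)$.

A \emph{linear forest} of $G$ is a set of vertices that induces a disjoint union of paths. It is a union of two stable sets. A \emph{subdivided claw} is a tree with exactly three leaves. Its \emph{center} is its vertex of degree three, and its \emph{legs} are the three paths left when the center is deleted.

A set is \emph{plain} if it is a clique, or if it is contained in $N(u)\cap N(v)$ for two distinct non-adjacent vertices $u,v$. Since $K_{2,3}$ is a theta, a plain set $X$ of a theta-free graph has $\alpha(X)\leq 2$.

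\section{Strip decompositions}\label{sec:strips}

\subsection*{Three-in-a-tree}

A \emph{strip decomposition} $(H,\eta)$ of a graph $G$ (called an extended strip decomposition in~\cite{CS,majewski}) consists of a graph $H$ with no isolated vertex, a partition of $V(G)$ into possibly empty sets $\eta(o)$, one for each vertex, edge and triangle $o$ of $H$, and subsets $\eta(e,x),\eta(e,y)\subseteq\eta(e)$ for each edge $e=xy$. If $e$ and $f$ are distinct edges with a common end $x$, then $\eta(e,x)$ must be complete to $\eta(f,x)$. Every other edge of $G$ between two parts must join
\begin{itemize}
\item $\eta(x)$ to $\eta(e,x)$, for an edge $e$ with end $x$, or
\item $\eta(xyw)$ to $\eta(xy,x)\cap\eta(xy,y)$, for an edge $xy$ of a triangle $xyw$.
\end{itemize}
Intersecting all these sets with $X\subseteq V(G)$ gives a strip decomposition of $G[X]$, the \emph{restriction} to $X$.

The sets $\eta(e)$ with $e\in E(H)$ are the \emph{strips}. For $x\in V(H)$, let $J_x$ be the union of the sets $\eta(e,x)$. The \emph{particle} of an edge $e=xy$ is the union $U_e$ of $\eta(e)$, $\eta(x)$, $\eta(y)$ and all the sets $\eta(xyw)$. The particles cover $V(G)$, and
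\[
N(U_e)\subseteq (J_x\cup J_y)\sm\eta(e).
\]
A vertex $z$ of $G$ is \emph{peripheral} if $J_x=\{z\}$ for some $x$ of degree one in $H$. A particle contains at most two peripheral vertices.

We use the next two results in the form given in~\cite[Section 2]{majewski}.

\begin{theorem}[\cite{CS}]\label{th:three}
Given a connected graph $G$ and a set $Z$ of at least three vertices, one can find in polynomial time an induced tree that contains at least three vertices of $Z$, or a strip decomposition $(H,\eta)$ of $G$, with $|V(H)|\leq 2n$, in which all vertices of $Z$ are peripheral.
\end{theorem}

\begin{lemma}[Lemma 6.8 in \cite{CPPT}]\label{l:touch}
Consider a strip decomposition of $G$ and three pairwise anticomplete chordless paths of $G$, each with a peripheral end. Then every particle is anticomplete to at least one of the paths.
\end{lemma}

\subsection*{Isolating a particle}

\begin{lemma}\label{l:isolate}
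Let $U$ be a particle of a strip decomposition of a graph $G$. There are a union $T$ of at most four plain sets and a list of at most three particles such that every component of $G\sm T$ that meets $N[U]$ is contained in a particle of the list.
\end{lemma}

\begin{proof}
Let $U=U_{xy}$. If $J_x$ is a clique, set $T_x=J_x$. Otherwise, $J_x$ has two non-adjacent vertices. They lie in the same set $\eta(f,x)$, say with $f=xw$, so $J_x\sm\eta(f)$ is plain. There are now two possibilities.
\begin{itemize}
\item If $\eta(f,w)$ is not a clique, then $J_w\sm\eta(f)$ is plain. Set $T_x=(J_x\cup J_w)\sm\eta(f)$ and $U'=U_f$.
\item If $\eta(f,w)$ is a clique, set $T_x=(J_x\sm\eta(f))\cup\eta(f,w)$ and $U'=(\eta(f)\sm\eta(f,w))\cup\eta(x)$.
\end{itemize}
In both cases $J_x\sm T_x\subseteq U'\subseteq U_f$ and $N(U')\subseteq T_x$. Hence all components of $G\sm T_x$ that meet $J_x$ lie in $U_f$.

Define $T_y$ in the same way, and let $T=T_x\cup T_y$. A component of $G\sm T$ that meets $N[U]$ but not $J_x\cup J_y$ avoids $N(U)$, so it lies in $U$.
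\end{proof}

\section{Cutsets in theta-free graphs}\label{sec:cutsets}

In this section $G$ is a theta-free graph with vertices $v_1,\ldots,v_n$. No attempt is made to optimize the constants.

\subsection*{Covering cliques}

A theta-free graph may have exponentially many maximal cliques, so we cover them by larger sets. Such covers are called independence-containers in~\cite{CEL}. Our construction adapts an argument of Farber~\cite{farber} and its extensions in~\cite{LM,BM}.

\begin{lemma}\label{l:cover}
One can compute in polynomial time a family $\mathcal A$ of subsets of $V(G)$ such that $\alpha(A)\leq 36$ for all $A\in\mathcal A$, and every plain set is contained in a member of $\mathcal A$.
\end{lemma}

\begin{proof}
We start with a claim.

\medskip\noindent
(1) \emph{If $T\neq\emptyset$ and $\alpha(T)\leq 72$, then $\alpha(N[x]\cap T)\leq 36$ for some $x\in T$.}
\medskip

We may assume that $T$ contains a stable set $\{x_1,x_2,x_3\}$. Let $I_i$ be a maximum stable subset of $N(x_i)\cap T$. For a pair $i<j$, delete from $I_i$ the neighbors of $x_j$, and from $I_j$ the neighbors of $x_i$. This makes at most four deletions. The remaining bipartite graph between $I_i$ and $I_j$ has maximum degree at most two, as $G$ has no induced $K_{2,3}$. It has no induced matching of size three, since such a matching forms a theta with $x_i$ and $x_j$. Delete the ends of a maximal induced matching and their neighbors in this bipartite graph. These are at most eight vertices, and now $I_i$ and $I_j$ are anticomplete. After treating all three pairs, we have a stable subset of $T$ and have made at most 36 deletions. So the original sets satisfy $|I_1|+|I_2|+|I_3|\leq 108$. This proves~(1).

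\medskip
Given $T$ with $\alpha(T)\leq 72$, we repeatedly choose $x$ as in~(1), record $N[x]\cap T$, and delete $x$ from $T$. Every nonempty clique of $T$ lies in a recorded set.

We now define \emph{seeds}. The pair $(\emptyset,0)$ is a seed. For every stable set $\{v_i,u_1,\ldots,u_{36}\}$ of size 37, the set
\[
T=\{v_i\}\cup\bigcup_{h=1}^{36}\bigl(N(v_i)\cap N(u_h)\bigr)
\]
has $\alpha(T)\leq 72$, and $(S,i)$ is a seed for every set $S$ recorded for $T$. To \emph{extend} a seed $(S,i)$, scan $v_{i+1},\ldots,v_n$ in order, and add each vertex to the set if this keeps $\alpha$ at most 36. Let $\mathcal A$ consist of the extensions of all seeds, and of the sets $N(u)\cap N(v)$ with $u,v$ distinct and non-adjacent.

Let $Q$ be a clique. Choose a seed $(S,i)$ with $Q\cap\{v_1,\ldots,v_i\}\subseteq S$ and $i$ maximum. Suppose that its extension does not contain $Q$. Let $v_j$ be the first vertex of $Q$ that is rejected, and let $S'$ be the set at that moment. Then there is a stable set $\{v_j,u_1,\ldots,u_{36}\}$ of size 37 with all $u_h$ in $S'$. A vertex of $Q\cap\{v_1,\ldots,v_{j-1}\}$ lies in $S'$ and is adjacent to $v_j$. So it is none of the $u_h$, and it is adjacent to one of them because $\alpha(S')\leq 36$. Hence $Q\cap\{v_1,\ldots,v_j\}$ is a clique of the corresponding set $T$. This gives a seed with index $j>i$, contrary to the choice of $i$.
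\end{proof}

\subsection*{Hitting small sets}

The next proof uses linear programming duality and sampling, in the spirit of~\cite{CEL}. Set $\tau=576^2$.

\begin{lemma}\label{l:hit}
Let $\mathcal X$ be a family of nonempty subsets of $V(G)$ of size at most four, no two of which are anticomplete. Then some union of at most $\tau$ plain sets meets every member of $\mathcal X$.
\end{lemma}

\begin{proof}
Assume $\mathcal X\neq\emptyset$. Let $\lambda>0$ be minimum such that there are non-negative vertex weights for which every member of $\mathcal X$ has weight at least $1$ and every stable set has weight at most $\lambda$. By duality, there are a random member $X$ of $\mathcal X$ and a random stable set $I$ with $\Pr[v\in I]\geq\lambda\Pr[v\in X]$ for every vertex $v$. By discarding vertices of $I$ at random, we may assume that equality holds for all $v$. In particular $\mathbb E|I|\leq 4\lambda$.

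Let $X'$ and $I'$ be independent copies of $X$ and $I$. Let $e(A,B)$ count the pairs $(u,v)\in A\times B$ with $u\in N[v]$. Then
\[
\mathbb E\, e(I,I')=\lambda^2\,\mathbb E\, e(X,X')\geq\lambda^2.
\]
For $v\in I'$ let $d_v=|N[v]\cap I|$. Two vertices of $I$ have at most two common neighbors in $I'$, so $\sum_{v\in I'} d_v(d_v-1)\leq 2|I|^2$. By the Cauchy--Schwarz inequality, $e(I,I')\leq |I'|+|I|\sqrt{2|I'|}$. Independence and concavity now give $\lambda^2\leq 4\lambda+4\lambda\sqrt{8\lambda}$, and hence $\lambda<144$.

The set $T$ of vertices of weight at least $1/4$ meets every member of $\mathcal X$, and $\alpha(T)\leq 576$. Let $S$ be a maximum stable subset of $T$. For $s\in S$, the vertices $v\in T$ with $N[v]\cap S=\{s\}$ form a clique. Every other vertex of $T$ has two neighbors in $S$. So $T$ is a union of at most $|S|+\binom{|S|}{2}\leq\tau$ plain sets.
\end{proof}

\subsection*{Separating two vertices}

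\begin{lemma}\label{l:shield}
Let $a$ be a vertex, $Z\subseteq N(a)$ a stable set, $W=V(G)\sm N[a]$ and $b\in W$. There are a set $Y\subseteq Z$ with $|Y|\leq 22$ and a union $T$ of at most four plain sets such that every path of $G[W\cup Z]$ from $b$ to $Z$ has a vertex other than $b$ in $N[Y]\cup T$.
\end{lemma}

\begin{proof}
The \emph{colors} of $v\in W\cup Z$ are the vertices of $N[v]\cap Z$. There are at most two of them, since $N(v)\cap N(a)$ is plain when $v\in W$. Obtain $G^*$ from $G[W\cup Z]$ by joining every two vertices that share a color.

\medskip\noindent
(1) \emph{No induced tree of $G^*$ contains three vertices of $Z$.}
\medskip

Suppose otherwise. In $G^*$ the neighborhood of each vertex of $Z$ is a clique, so such a vertex can only be a leaf of the tree. Hence $G^*$ has an induced subdivided claw with leaves in $Z$ and center $v\in W$. On its $i$th leg, let $y_i$ be the vertex nearest to $v$ that has a color. The vertices $y_1,y_2,y_3$ are pairwise non-adjacent in $G^*$, so no two of them share a color.

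If $y_i$ shares a color with $v$, let $z_i$ be such a color and let $L_i$ be the edge $vz_i$. Suppose that it does not. Then no edge of the claw between $v$ and $y_i$ joins two vertices that share a color. So these are edges of $G$, and $y_i\notin Z$. Let $z_i$ be any color of $y_i$, and let $L_i$ follow the claw from $v$ to $y_i$ and then go to $z_i$. In both cases $L_i$ is a chordless path of $G$.

For $j\neq i$, the vertex $z_i$ is not a color of any vertex of $L_j\sm\{v\}$. It follows that the three paths $L_i\sm\{v\}$ are pairwise anticomplete in $G$. So $L_1\cup L_2\cup L_3\cup\{a\}$ is a theta. This proves~(1).

\medskip
Let $C$ be the component of $G^*$ that contains $b$. If $|C\cap Z|\leq 2$, take $Y=C\cap Z$ and $T=\emptyset$. Otherwise, by Theorem~\ref{th:three}, $G^*[C]$ has a strip decomposition in which all vertices of $C\cap Z$ are peripheral. Apply Lemma~\ref{l:isolate} to a particle that contains $b$. We get plain sets $T_1^*,\ldots,T_4^*$ of $G^*$ and at most three particles. Let $Y_0$ be the set of vertices of $Z$ in these particles, so $|Y_0|\leq 6$. If $P$ is a path of $G^*$ from $b$ to $Z$, then $P\sm\{b\}$ meets some $T_i^*$ or lies in one of the particles. So it meets $Y_0\cup T_1^*\cup\dots\cup T_4^*$.

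If $T_i^*$ is a clique of $G$, set $Y_i=\emptyset$. Otherwise there are distinct vertices $y,y'$, non-adjacent in $G$, such that one of the following holds: $T_i^*$ is complete to $\{y,y'\}$ in $G^*$; or $T_i^*$ is a clique of $G^*$ that contains $y$ and $y'$, which therefore share a color. Let $Y_i$ be the set of colors of $y$ and $y'$, so $|Y_i|\leq 4$. Every vertex of $T_i^*\sm N[Y_i]$ is then adjacent in $G$ to both $y$ and $y'$.

In all cases $T_i^*\sm N[Y_i]$ is plain in $G$. Let $T$ be the union of these four sets, and let $Y=Y_0\cup\dots\cup Y_4$.
\end{proof}

Set $c=708$.

\begin{theorem}\label{th:cutsets}
One can compute in polynomial time a family $\mathcal S$ of subsets of $V(G)$ such that the following hold for every linear forest $F$ of $G$.
\begin{itemize}
\item[(i)] Every plain set is contained in some $S\in\mathcal S$ with $|S\cap F|\leq c$.
\item[(ii)] For all distinct non-adjacent vertices $a,b$, there is $S\in\mathcal S$ with $|S\cap F|\leq c$ such that no component of $G\sm S$ meets both $N[a]$ and $N[b]$.
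\end{itemize}
\end{theorem}

\begin{proof}
Put $\mathcal A$ into $\mathcal S$. Each of its members has at most 72 vertices in $F$, so (i) holds. Next, consider all distinct non-adjacent $a,b$ and all sets
\[
B=N[Y]\cup A_1\cup\dots\cup A_8,\qquad |Y|\leq 44,\quad A_1,\ldots,A_8\in\mathcal A.
\]
Delete $(B\cup N[a])\sm\{b\}$ from $G$, let $D$ be the component that contains $b$, and put $N(D)$ into $\mathcal S$. The only component of $G\sm N(D)$ that meets $N[b]$ is $D$, and $D$ avoids $N[a]$.

Given $F$, $a$ and $b$, write $F\cap N(a)$ as a union of two stable sets and apply Lemma~\ref{l:shield} to each. By Lemma~\ref{l:cover}, we obtain a set $B$ as above, with $Y\subseteq F$, such that no vertex of $(F\cap N(a))\sm B$ has a neighbor in $D$. Since $N(D)\subseteq B\cup N(a)$, we get
\[
|N(D)\cap F|\leq|B\cap F|\leq 3\cdot 44+8\cdot 72=c.\qedhere
\]
\end{proof}

\section{Induced disjoint paths}\label{sec:paths}

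It is convenient to allow paths with one vertex. An \emph{instance} $(G,\Pi)$ is a graph $G$ with a family $\Pi$ of pairwise disjoint vertex sets of size one or two. The vertices in these sets are the \emph{terminals}. A \emph{solution} is a set $S\subseteq V(G)$ that contains all terminals, such that two terminals lie in the same component of $G[S]$ exactly when they lie in the same member of $\Pi$.

Order the vertices as $v_1<\dots<v_n$ and give $v_i$ the weight $2^i$. Induced subgraphs inherit these weights. If an instance has a solution, it has a unique lightest one, its \emph{optimum}. By minimality, the optimum is a linear forest, and the sets of ends of its paths are the members of $\Pi$.

Subsection~\ref{sub:glue} shows how to recover the optimum from its intersections with the particles of a strip decomposition. Subsection~\ref{sub:regions} proves the structural result behind the algorithm, which is given in Subsection~\ref{sub:main}.

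\subsection{Strip decompositions and induced paths}\label{sub:glue}

As for line graphs in~\cite{FKLP,GPL,RTV}, we reduce to the following result.

\begin{theorem}[\cite{RS}]\label{th:RS}
For some function $h$, one can decide in time $h(q)\,n^3$ whether at most $q$ given pairs of vertices of a graph can be linked by vertex-disjoint paths.
\end{theorem}

\begin{lemma}\label{l:glue}
The following task can be carried out within the stated time.
\begin{description}
\item[Input:] An instance $(G,\Pi)$ with $|\Pi|\leq q$, where $q\geq1$, a strip decomposition $(H,\eta)$ of $G$, and a nonempty list $\mathcal L$ of vertex sets. Here $n$ bounds $|V(G)|+|V(H)|$.
\item[Output:] A list of subsets of $V(G)$. It contains the optimum $F$, provided that $F$ exists and that for every particle $U$ some $L\in\mathcal L$ satisfies $L\cap U=F\cap U$.
\item[Running time:] $h(q)\,(n|\mathcal L|)^{\mathcal O(q)}$.
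\end{description}
\end{lemma}

\begin{proof}
Assume that $F$ exists and that the condition on $\mathcal L$ holds. An edge \emph{crosses at} $x\in V(H)$ if it joins $\eta(e,x)$ to $\eta(f,x)$ for some $e\neq f$. Suppose that an edge of $G[F]$ crosses at $x$. Then $G[F\cap J_x]$ has a spanning complete bipartite subgraph. Hence it is a path with one or two edges, all of which cross at $x$.

Deleting the crossing edges breaks $G[F]$ into paths, which we call \emph{pieces}. A piece meets at most one strip. Otherwise, take a shortest subpath of it between two different strips. Its interior lies in a single set $\eta(x)$ or $\eta(xyw)$, so its ends are adjacent and $G[F]$ has a cycle. It follows that every piece lies in a particle. Therefore every piece belongs to the list $\mathcal D$ of all subpaths of those components of the graphs $G[L\cap U]$ that are paths, where $L\in\mathcal L$ and $U$ is a particle.

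Call a path of $F$ \emph{short} if its edges cross at no more than one vertex of $H$, and \emph{long} otherwise. A short path consists of at most three pieces. Let $P$ be long and let $s$ be an end of $P$. Read $P$ starting from $s$. Let its first crossing edge cross at $x_s$, and let $D_s$ be the part of $P$ that comes strictly before the last vertex of $P$ in $J_{x_s}$. Thus $D_s$ is the first piece, possibly followed by a one-vertex piece between two edges that cross at $x_s$. Since each $F\cap J_{x_s}$ is a path whose edges all cross at $x_s$, the vertices $x_s$ are distinct for distinct ends $s$ of long paths.

The algorithm guesses the short paths, and the set $D_s$ and the vertex $x_s$ for every end $s$ of a long path. Using $\mathcal D$, there are $(n|\mathcal L|)^{\mathcal O(q)}$ guesses. It outputs one set for each guess, and we only need to analyze the correct guess.

Let $D$ be the union of the short paths and the sets $D_s$. Let $W$ be the set of vertices $w\notin D$ such that $w$ has no neighbor in a short path and, for each $s$, $w$ has a neighbor in $D_s$ if and only if $w\in J_{x_s}$. By the choice of the sets $D_s$, we have $F\sm D\subseteq W$.

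A \emph{rung} of an edge $e=xy$ is a path in $G[\eta(e)]$ from $\eta(e,x)$ to $\eta(e,y)$. Call $W'\subseteq W$ \emph{good} if the pairs $\{x_s,x_t\}$, one for each long path with ends $s,t$, can be linked by vertex-disjoint paths of $H$ all of whose edges have a rung inside $W'$. This can be tested by Theorem~\ref{th:RS}.

\medskip\noindent
(1) \emph{$F\sm D$ is good.}
\medskip

For a long path $P$, let $X_P$ be the set of vertices at which its edges cross. These sets are pairwise disjoint. Suppose that two consecutive crossing edges of $P$ cross at distinct vertices $x$ and $y$. The piece between them avoids $D$. It meets only one strip, so $e=xy$ is an edge and the piece runs from $\eta(e,x)$ to $\eta(e,y)$. A minimal subpath of it between these two sets is a rung. Indeed, otherwise its interior lies in one of the sets $\eta(x)$, $\eta(y)$, $\eta(xyw)$. Then both its ends lie in $\eta(e,x)$ or both lie in $\eta(e,y)$, contrary to minimality. So $X_P$ is connected by edges that have a rung in $F\sm D$. This proves~(1).

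\medskip\noindent
(2) \emph{If $W'$ is good, then $D\cup W'$ contains a solution.}
\medskip

Replace each of the disjoint paths of $H$ by the union of rungs in $W'$, one for each of its edges. The resulting sets are connected and pairwise anticomplete. Such a set meets $J_x$ exactly when its path contains $x$. By the definition of $W$, the set for $\{s,t\}$ has neighbors in $D_s$ and in $D_t$, and none elsewhere in $D$. Together with $D$, these sets form a solution. This proves~(2).

\medskip
Start with $W'=W$, and scan $W$ from the heaviest vertex to the lightest. Delete the current vertex $w$ if $W'\sm\{w\}$ is good. At the end, output $D\cup W'$.

We show by induction that $w$ is deleted exactly when $w\notin F$. If $w\notin F$, then $W'\sm\{w\}$ contains $F\sm D$, so it is good by~(1). Suppose that $w\in F$ and that $W'\sm\{w\}$ is good. By~(2), some solution avoids $w$ and has all its vertices heavier than $w$ in $F$. It is lighter than $F$, a contradiction. So the output is $F$.
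\end{proof}

\subsection{Regions}\label{sub:regions}

From now until the end of Section~\ref{sec:paths}, $G$ is theta-free. Set $\mu=\tau+104$ and $\nu=7\mu$.

The \emph{first path} from $p$ to $p'$ in an induced subgraph of $G$ is the chordless path from $p$ to $p'$ whose vertex sequence is lexicographically smallest. It can be built vertex by vertex, since a connectivity test decides whether a chordless path extends to one that ends in $p'$. A first path remains the first path in every smaller induced subgraph that contains it.

Using $\mathcal A$ from Lemma~\ref{l:cover} and $\mathcal S$ from Theorem~\ref{th:cutsets}, we define three families. They depend only on $G$ and can be computed in time $n^{\mathcal O(1)}$.
\begin{itemize}
\item $\mathcal K$ consists of all unions of at most $\nu$ members of $\mathcal S$, including $\emptyset$.
\item $\mathcal P$ consists of all subpaths of first paths in the graphs $G[(R\sm A)\cup Y]$, where $R$ is a component of $G\sm K$ for some $K\in\mathcal K$, $A\in\mathcal A$ and $|Y|\leq 72$. It includes the empty path, all single vertices and all edges.
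\item Call an induced subgraph of $G$ \emph{admissible} if it is obtained by deleting a set
\[
\bigl(K\cup N[P_1\cup P_2\cup P_3\cup P_4]\bigr)\sm(P_5\cup P_6\cup P_7),\qquad K\in\mathcal K,\quad P_1,\ldots,P_7\in\mathcal P.
\]
Run Theorem~\ref{th:three} on every component of every admissible graph, with every set $Z$ of three of its vertices. The family $\mathcal E$ consists of the strip decompositions found.
\end{itemize}

Fix a linear forest $F$ of $G$. For $0\leq j\leq\nu$, a \emph{fence of order $j$} is a union of at most $j$ sets $S\in\mathcal S$ with $|S\cap F|\leq c$. A \emph{region of order $j$} is a component of $G\sm K$ for such a fence $K$, and we say that $K$ \emph{defines} it. Orders are thus upper bounds, and the order is $\nu$ when none is mentioned. We often use the following fact: if $K$ defines $R$, then a connected set that meets $R$ and avoids $K$ is contained in $R$.

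The next definition describes the regions that the algorithm would leave unsolved if it got stuck. It resembles the havens of Seymour and Thomas~\cite{ST}, but a fence may have several live components.

\begin{definition}
A \emph{refuge} is a nonempty set of regions, called \emph{live}, such that every live region $R$ has the following properties.
\begin{itemize}
\item[(R1)] For every fence $K$, some live component of $G\sm K$ meets $R$.
\item[(R2)] Every decomposition in $\mathcal E$ whose graph contains $R$ has a particle $U$ such that, for every fence $K$, some live component of $G\sm K$ meets $U\cap R$.
\end{itemize}
\end{definition}

We shall prove that there is no refuge. In the next three lemmas we assume that one is given. Let $R$ be a live region. A set $X$ is \emph{$j$-far} from $R$ if some region of order $j$ contains $R$ and is anticomplete to $X$. It is \emph{$j$-heavy} at $R$ if it is $j$-far from no live region contained in $R$.

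Both properties persist when $R$ is replaced by a live region inside it. Subsets of far sets are far, and supersets of heavy sets are heavy. The empty set is $0$-far.

\begin{lemma}\label{l:rules}
Let $R$ be a live region of order $i$.
\begin{itemize}
\item[(i)] If $X$ is $j$-far and $X'$ is $j'$-far from $R$, and $j+j'\leq\nu$, then $X\cup X'$ is $(j+j')$-far from $R$.
\item[(ii)] If $X$ is not $j$-heavy at $R$ and $i+j\leq\nu$, then $X$ is $j$-far from some live region $R'\subseteq R$ of order $i+j$.
\item[(iii)] If $X$ and $X'$ are anticomplete, $|X||X'|\leq j$ and $i+j\leq\nu$, then one of $X,X'$ is $j$-far from some live region $R'\subseteq R$ of order $i+j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take the union of the two fences. Now let $K$ be a fence of order $i$ that defines $R$.

In (ii), some live $R_1\subseteq R$ lies in a region $R^*$ that is anticomplete to $X$ and is defined by a fence $K^*$ of order $j$. By (R1), a live component $R'$ of $G\sm(K\cup K^*)$ meets $R_1$. Then $R'\subseteq R\cap R^*$.

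In (iii), let $K^*$ be the union of the sets given by Theorem~\ref{th:cutsets}(ii) for all $a\in X$ and $b\in X'$. Every component of $G\sm K^*$ is anticomplete to $X$ or to $X'$. Let $R'$ be a live component of $G\sm(K\cup K^*)$ that meets $R$.
\end{proof}

The next lemma is a version of the Gy\'arf\'as path argument. The usual argument deletes the neighborhood of each new vertex of the path, but such a neighborhood need not lie in a fence. We therefore set vertices aside until two of them are non-adjacent, and then use Theorem~\ref{th:cutsets}(ii).

\begin{lemma}\label{l:heavy}
Let $R_0$ be a live region of order $j$, where $j+\mu+2\leq\nu$. There are a live region $R\subseteq R_0$ of order $j+\mu+2$ and a path $P\in\mathcal P$ contained in $R_0$ such that $P$ is anticomplete to $R$ and $\mu$-heavy at $R$.
\end{lemma}

\begin{proof}
In this proof neighborhoods are taken in $G_0=G[R_0]$. We build a rooted tree. Each node carries a triple $(Q,P,C)$, where $Q\subseteq R_0$, $P$ is a possibly empty chordless path of $G_0\sm Q$ given as a sequence, and $C$ is a component of $G_0\sm(Q\cup N[P])$. The root is $(\emptyset,\emptyset,R_0)$.

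For a node $(Q,P,C)$, let $P'=p_1\ldots p_i$ be the shortest initial segment of $P$ such that $C$ is a component of $G_0\sm(Q\cup N[P'])$. If $P'$ is empty, the \emph{pivot} $v$ of the node is the smallest vertex of $C$. Otherwise, it is the smallest vertex of
\[
N(C)\sm\bigl(Q\cup N[\{p_1,\ldots,p_{i-1}\}]\bigr).
\]
This set is nonempty by the choice of $P'$, and all its vertices are adjacent to $p_i$. In both cases $P'v$ is a chordless path. The node has
\begin{itemize}
\item a \emph{$0$-child} $(Q\cup\{v\},P',C')$ for each component $C'$ of $C\sm\{v\}$, and
\item a \emph{$1$-child} $(Q,P'v,C')$ for each component $C'$ of $C\sm N[v]$.
\end{itemize}
In a $0$-child the set $Q$ grows, and in a $1$-child the set $C$ shrinks. So the tree is finite.

\medskip\noindent
(1) \emph{If $(Q,P,C)$ is a node and $Q$ is a clique, then $P\in\mathcal P$.}
\medskip

Let $P=p_1\ldots p_\ell$, where we may assume $\ell\geq 2$. We show that $P$ is the first path from $p_1$ to $p_\ell$ in $G_0\sm Q$. Let another chordless path of $G_0\sm Q$ with these ends begin with $p_1\ldots p_iw$, where $w\neq p_{i+1}$. As both paths are chordless, $i+1<\ell$ and $w\neq p_\ell$.

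Let $(Q',P'',C')$ be the last ancestor at which $p_{i+1}$ was appended. Then $Q'\subseteq Q$, and $C'$ is a component of $G_0\sm B$, where $B=Q'\cup N[\{p_1,\ldots,p_i\}]$. The vertex $p_\ell$ was appended later, so it has a neighbor in $C'$. It is not in $B$, so it lies in $C'$. The part of the other path after $w$ avoids $B$ and contains $p_\ell$, so it also lies in $C'$. Hence $w$ belongs to the set from which the pivot $p_{i+1}$ was chosen, and $p_{i+1}<w$, as required.

Now choose $A\in\mathcal A$ with $Q\subseteq A$, and let $Y=P\cap A$. Then $|Y|\leq 72$ and $P\subseteq(R_0\sm A)\cup Y\subseteq R_0\sm Q$. This proves~(1).

\medskip
The \emph{word} of a node is the sequence of zeros and ones that leads to it from the root. Order words lexicographically, with a proper prefix counting as smaller. A node $(Q,P,C)$ is \emph{feasible} if $Q$ is a clique and $C$ contains a live region of order $j+\mu+2$. The root is feasible. Choose a feasible node $(Q,P,C)$ with largest word, let $R\subseteq C$ be such a region, and let $v$ be the pivot. By~(1), it remains to show that $P$ is $\mu$-heavy at $R$.

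Suppose not. Then a live $R_1\subseteq R$ lies in a region $R^*$ that is anticomplete to $P$ and is defined by a fence $K_1$ of order $\mu$. Let $K_0$ be a fence of order $j$ that defines $R_0$. By Theorem~\ref{th:cutsets}, we can choose a fence $K_2$ of order two as follows. If $Q\cup\{v\}$ is a clique, then $K_2$ contains it. Otherwise, choose a non-neighbor $u\in Q$ of $v$, and let $K_2$ contain $Q$ and the set given by Theorem~\ref{th:cutsets}(ii) for $u$ and $v$.

By (R1), a live component $R_2$ of $G\sm(K_0\cup K_1\cup K_2)$ meets $R_1$. It has order $j+\mu+2$. It lies in $R_0\cap R^*$, avoids $Q$ and meets $C$, so $R_2\subseteq C$.

If $Q\cup\{v\}$ is a clique, then $v\notin R_2$, so a $0$-child of our node is feasible. Otherwise, $R_2$ avoids $N[v]$ or $N[u]$. If it avoids $N[v]$, a $1$-child of our node is feasible. If it avoids $N[u]$, consider the ancestor with pivot $u$ from which we passed to a $0$-child. Its clique is contained in $Q$ and its component contains $C$, so it has a feasible $1$-child. In every case we have found a feasible node with a larger word, a contradiction.
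\end{proof}

\begin{lemma}\label{l:tree}
Let $G'$ be admissible. Let $R$ be a live region of order $i$ and $R^*$ a region of order $d$, with $R\subseteq R^*\subseteq V(G')$ and $i+d+4\leq\nu$. Let $P_1,P_2,P_3$ be pairwise anticomplete chordless paths of $G'$, each $(d+4)$-heavy at $R$, and let $z_h$ be an end of $P_h$. Then some induced tree of $G'$ contains $z_1$, $z_2$ and $z_3$.
\end{lemma}

\begin{proof}
Suppose not. No $P_h$ is anticomplete to $R^*$, so the three paths and $R^*$ lie in one component $G''$ of $G'$. Then $\mathcal E$ contains a strip decomposition of $G''$ in which $z_1,z_2,z_3$ are peripheral. Let $U$ be the particle given by (R2), and let $T$ be given by Lemma~\ref{l:isolate} for $U$ in $G''$. By Theorem~\ref{th:cutsets}(i), $T$ lies in a fence $K_T$ of order four. Let $K$ and $K^*$ be fences of orders $i$ and $d$ that define $R$ and $R^*$.

By (R2), a live component $R'$ of $G\sm(K\cup K^*\cup K_T)$ meets $U\cap R$. In particular $R'\subseteq R$. The component $R''$ of $G\sm(K^*\cup K_T)$ that contains $R'$ lies in $R^*$. So it is a connected subset of $G''\sm T$ that meets $U$, and hence it lies in a particle. By Lemma~\ref{l:touch}, $R''$ is anticomplete to some $P_h$. This path is $(d+4)$-far from $R'$, a contradiction.
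\end{proof}

\begin{theorem}\label{th:refuge}
For every theta-free graph $G$ and every linear forest $F$ of $G$, there is no refuge.
\end{theorem}

\begin{proof}
Suppose that there is one. By (R1) with $K=\emptyset$, some live region has order $0$. Apply Lemma~\ref{l:heavy} four times, each time inside the region last obtained. We get a live region $R$ of order $i_0=4(\mu+2)$ and four pairwise anticomplete paths in $\mathcal P$, each $\mu$-heavy at $R$. Below, to \emph{shrink} $R$ is to replace it by a live region inside it.

Suppose that a vertex of these paths is $1$-heavy at some live region of order $i_0+100$ inside $R$. Then shrink $R$ to that region, discard the path that contains the vertex, and set $i_1=i_0+100$. If there is no such vertex, discard any one path and set $i_1=i_0$. Let $P_1,P_2,P_3$ be the remaining paths. In both cases the following holds, in the first case by Lemma~\ref{l:rules}(iii).

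\medskip\noindent
(1) \emph{No vertex of $P_1\cup P_2\cup P_3$ is $1$-heavy at a live region of order $i_1+100$ inside $R$.}
\medskip

We treat the paths $P_h=p_1\ldots p_\ell$ in turn. Let $r\geq 1$ be least such that $p_1\ldots p_r$ is $24$-heavy at the current $R$. By Lemma~\ref{l:rules}(ii), shrink $R$ so that $p_1\ldots p_{r-1}$ is $24$-far. By~(1) and Lemma~\ref{l:rules}(ii), shrink it again so that $p_r$ is $1$-far. Set
\[
z_h=p_r,\qquad P_h^-=p_1\ldots p_r,\qquad P_h^+=p_r\ldots p_\ell .
\]
At the end, $R$ has order $i_1+75$, and each $P_h^-$ is both $24$-heavy and $25$-far. By Lemma~\ref{l:rules}(i), each $P_h^+$ is $(\mu-25)$-heavy. In particular $P_h^+\neq\{z_h\}$.

Let $P^-=P_1^-\cup P_2^-\cup P_3^-$ and $P^+=P_1^+\cup P_2^+\cup P_3^+$, and let $G_1=G\sm(N[P^-]\sm P^+)$. Each $z_h$ has degree one in $G_1$. A \emph{connector} is an induced subdivided claw of $G_1$ with leaves $z_1,z_2,z_3$. Its \emph{core} consists of its center and the three neighbors of the center in the claw. Let $\mathcal X$ be the family of all sets $X\sm P^+$, where $X$ is the core of a connector.

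\medskip
\noindent{\bf Case 1.} All members of $\mathcal X$ are nonempty, and no two are anticomplete.
\medskip

By Lemma~\ref{l:hit} and Theorem~\ref{th:cutsets}(i), some fence $K$ of order $\tau$ meets every member of $\mathcal X$. The graph $G_2=G_1\sm(K\sm P^+)$ is admissible and contains no connector. So none of its induced trees contains $z_1,z_2,z_3$.

By (R1), shrink $R$ to a live region of order $i=i_1+75+\tau$ that avoids $K$. Since $P^-$ is $75$-far, $R$ lies in a region of order $d=75+\tau$ that avoids $K\cup N[P^-]$. This region is contained in $G_2$. We have $d+4=\mu-25$ and $i+d+4\leq 6\mu+54\leq\nu$. So Lemma~\ref{l:tree} applies to $G_2$ and the paths $P_h^+$, a contradiction.

\medskip
\noindent{\bf Case 2.} Some member of $\mathcal X$ is empty, or two members are anticomplete.
\medskip

Using Lemma~\ref{l:rules}(iii) if necessary, shrink $R$ so that $X\sm P^+$ is $16$-far, where $X$ is the core of some connector $S$. By~(1) and Lemma~\ref{l:rules}(ii), shrink $R$ at most four more times so that each vertex of $X\cap P^+$ is $1$-far. Now $R$ has order $i_1+95$ and $X$ is $20$-far.

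The set $S\cup P^-$ induces a subdivided claw in $G$, with the same center $v$ as $S$. Let $L_h$ be its leg that contains $P_h^-$. This leg is $24$-heavy, so it is not contained in $X$. Let $a_h,b_h$ be its first two vertices, counted from $v$. Then $X=\{v,a_1,a_2,a_3\}$. The graph
\[
G_3=G\sm\bigl(N[X]\sm\{a_1,b_1,a_2,b_2,a_3,b_3\}\bigr)
\]
is admissible. It contains the three legs, and it contains a region of order 20 that contains $R$. By Lemma~\ref{l:tree} with $d=20$, some induced tree of $G_3$ contains $a_1,a_2,a_3$. These vertices have degree one in $G_3$, so they are the leaves of an induced subdivided claw of $G_3$. They are also the only neighbors of $v$ in $G_3$. Adding $v$ to this claw gives a theta, a contradiction.
\end{proof}

\subsection{The algorithm and some related problems}\label{sub:main}

\begin{theorem}\label{th:main}
For some function $f$, the following task can be carried out within the stated time.
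\begin{description}
\item[Input:] An instance $(G,\Pi)$, where $G$ is theta-free and $|\Pi|=k$.
\item[Output:] A solution of $(G,\Pi)$ if there is one, and NO otherwise.
\item[Running time:] $f(k)\,n^{\mathcal O(k)}$.
\end{description}
\end{theorem}

\begin{proof}
Compute $\mathcal K$ and $\mathcal E$.

\smallskip
\noindent{\bf Description of the algorithm.}
A \emph{view} is a triple $(K,Y,\Pi')$ such that $K\in\mathcal K$, $Y\subseteq K$, $|Y|\leq c\nu$, and $\Pi'$ is a family of pairwise disjoint subsets of $V(G)\sm K$ of size one or two. We require that $\Pi'$ uses at most $2c\nu$ vertices that are not terminals of $\Pi$. For each component $C$ of $G\sm K$, the view has a \emph{subproblem} $(G[W_C],\Pi_C)$. Here $\Pi_C$ consists of the members of $\Pi'$ contained in $C$, and $W_C$ consists of $C\sm N(Y)$ and the terminals of $\Pi_C$.

For every subproblem we store the lightest solution found so far, if any. Equal subproblems share one entry. The \emph{assembly} of a view is the union of $Y$ and the stored solutions of its subproblems.

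We start with nothing stored and perform $n|\mathcal K|+1$ rounds. At the beginning of a round, let $\mathcal L$ be the list of the assemblies of all views. For each subproblem $(G[W],\Pi'')$ we generate the following candidates:
\begin{itemize}
\item[(a)] the sets $L\cap W$, for $L\in\mathcal L$;
\item[(b)] for each decomposition in $\mathcal E$ whose graph contains $W$, the sets returned by Lemma~\ref{l:glue} for the subproblem, the restriction of the decomposition to $W$, and $\mathcal L$.
\end{itemize}
We update the entry with those candidates that are solutions of the subproblem. After the last round, we return an assembly that is a solution of $(G,\Pi)$, or NO if there is none.

\smallskip
\noindent{\bf Correctness.}
Suppose that $(G,\Pi)$ has a solution, and let $F$ be its optimum. Fences and regions are taken with respect to $F$. The \emph{true view} of a fence $K$ has $Y=F\cap K$, and $\Pi'$ consists of the sets of ends of the paths of $G[F\sm K]$. This is a view, because each such end is a terminal of $\Pi$ or one of the at most $2|Y|$ neighbors of $Y$ in $F$.

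Let $R$ be a region defined by $K$, and consider its subproblem $(G[W_R],\Pi_R)$ in the true view. It depends only on $R$ and $F$. Indeed, $\Pi_R$ lists the ends of the paths of $G[F\cap R]$, and $R\cap N(Y)=R\cap N(F\sm R)$.

\medskip\noindent
(1) \emph{$F\cap R$ is the optimum of $(G[W_R],\Pi_R)$.}
\medskip

A vertex of $F\cap R$ with a neighbor in $Y$ is a terminal of $\Pi_R$. So $F\cap R\subseteq W_R$, and $F\cap R$ is a solution. Let $S$ be any solution. The terminals of $\Pi_R$ include all terminals of $\Pi$ in $R$, and all vertices of $W_R$ with a neighbor in $F\sm R$. Moreover, $S$ and $F\cap R$ connect exactly the same pairs of these terminals. Hence $(F\sm R)\cup S$ is a solution of $(G,\Pi)$, and $S$ is not lighter than $F\cap R$. This proves~(1).

\medskip
Call $R$ \emph{solved} when $F\cap R$ is stored for its subproblem. By~(1), a region is solved as soon as $F\cap R$ has been a candidate, and it stays solved. The assembly of the true view of $K$ agrees with $F$ on $K$ and on all solved components of $G\sm K$.

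There are at most $n|\mathcal K|$ regions, so in some round no new region is solved. Declare the regions that are unsolved in this round to be live, and let $R$ be one of them. If (R1) fails for a fence $K$, then the assembly of its true view agrees with $F$ on $R$, and (a) generates $F\cap R$. If (R2) fails for a decomposition, then for each of its particles $U$ some member of $\mathcal L$ agrees with $F$ on $U\cap R$. By~(1) and Lemma~\ref{l:glue}, (b) then generates $F\cap R$. In both cases $R$ would become solved.

So the live regions satisfy (R1) and (R2). By Theorem~\ref{th:refuge}, there are none. At the end all regions are solved, and the assembly of the true view of $\emptyset$ is $F$.

\smallskip
\noindent{\bf Complexity.}
The number of rounds and the size of $\mathcal E$ are $n^{\mathcal O(1)}$. For some function $g$, there are $g(k)\,n^{\mathcal O(1)}$ views and subproblems, and the same bound holds for $|\mathcal L|$. Lemma~\ref{l:glue} is called with $q=2k+2c\nu$. The total time is therefore $f(k)\,n^{\mathcal O(k)}$.
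\end{proof}

The problems $k$-\textsc{in-a-Path}, $k$-\textsc{in-a-Cycle} and $k$-\textsc{in-a-Tree} ask for an induced path, cycle or tree through $k$ given vertices. The problem $H$-\textsc{Induced Topological Minor} asks for an induced subdivision of $H$. In its \emph{anchored} version, the images of the vertices of $H$ are prescribed. The following reductions are standard, see~\cite{FKLP,GPL,RTV}.

\begin{corollary}
For every fixed $k$ and $H$, all these problems can be solved in polynomial time on theta-free graphs.
\end{corollary}

\begin{proof}
Consider the anchored problem, and let $X$ be the set of prescribed images. For each edge of $H$ whose ends have non-adjacent images, guess the first and last interior vertices of its path, which may coincide. Let $\Pi$ be the family of these sets and $Y$ their union. Check that they are disjoint from each other and from $X$, and that the edges inside $X$ and between $X$ and $Y$ are exactly the intended ones. The guess extends to an induced subdivision of $H$ if and only if $(G\sm(N[X]\sm Y),\Pi)$ has a solution. So Theorem~\ref{th:main} applies.

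For the unanchored problem, try all images. A minimal induced path, cycle or tree through $k$ given vertices is a subdivision of a graph on at most $2k+1$ vertices, whose images include the given vertices. We try all such graphs and images.
\end{proof}

\section{When $k$ is a parameter}\label{sec:hard}

When $k$ is part of the input, \IDP{} is $\mathrm{NP}$-complete even on (theta, wheel)-free graphs~\cite{RTV}. We now show that on theta-free graphs the exponent of $n$ must grow with $k$.

An instance of \textsc{Partitioned Subgraph Isomorphism} can be written as a graph $B_0$ with $m$ edges and no isolated vertex, an integer $r$, and a relation $\rho_e\subseteq\{1,\ldots,r\}^2$ for each edge $e=uv$, whose ends are taken in a fixed order. The question is whether some map $\varphi:V(B_0)\to\{1,\ldots,r\}$ satisfies $(\varphi(u),\varphi(v))\in\rho_e$ for all $e=uv$. This problem generalizes \textsc{Clique}, so it is $\mathrm{W}[1]$-hard with parameter $m$. Marx~\cite{marx} proved that it has no $f(m)\,r^{o(m/\log m)}$-time algorithm unless the ETH fails.

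Our reduction uses planarity to enforce inequalities between values, an idea familiar from reductions from grid tiling with inequalities~\cite{MS}.

\begin{theorem}\label{th:hard}
On theta-free graphs, \IDP{} is $\mathrm{W}[1]$-hard when parameterized by $k$. Unless the ETH fails, it cannot be solved on these graphs in time $f(k)\,n^{o(k/\log k)}$ for any function $f$.
\end{theorem}

\begin{proof}
Take an instance as above. Obtain $B$ from $B_0$ by adding, for each vertex $v$, two new vertices $v',v''$ and the triangle $vv'v''$. The new edges carry the equality relation, and $|E(B)|\leq 7m$. Order the edges at each vertex of $B$ as follows. At $v$, the edge $vv'$ is first and $vv''$ is last. At $v''$, the edge $vv''$ precedes $v'v''$. At $v'$, the edge $v'v''$ precedes $vv'$.

A \emph{labeling} gives a value $\varphi(v,e)\in\{1,\ldots,r\}$ to each end $v$ of each edge $e$ of $B$, so that $(\varphi(u,e),\varphi(v,e))\in\rho_e$ for every $e=uv$, and the values at each vertex are non-decreasing in its order. The triangle at $v\in V(B_0)$ forces the last value at $v$ to be at most the first, so all values at $v$ are equal. Hence a labeling exists if and only if the original instance has a solution.

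\smallskip
\noindent{\bf Construction.}
We first build a graph $\Gamma$. For each vertex $v$ of $B$, of degree $d\geq 2$, take a grid $\Gamma_v$ with rows $1,\ldots,d$ and columns $0,\ldots,dr$. If $e$ is the $j$th edge at $v$, attach a pendant edge $\pi(v,e)$ to the vertex $(j,0)$. For $1\leq a\leq r$, call the vertex $(1,(a-1)d+j)$ the \emph{port} $(v,e,a)$. For each edge $e=uv$ of $B$, add a vertex $x_e$ adjacent to all ports $(u,e,a)$ and $(v,e,b)$.

Let $L(\Gamma)$ be the line graph of $\Gamma$, and let $Q_e$ be its clique formed by the edges at $x_e$. To obtain $G$ from $L(\Gamma)$, add the following for each edge $e=uv$ of $B$:
\begin{itemize}
\item a clique $W_e=\{w_{e,a,b}:(a,b)\in\rho_e\}$, where $w_{e,a,b}$ is adjacent to all of $Q_e$ except the two edges from $x_e$ to the ports $(u,e,a)$ and $(v,e,b)$;
\item two non-adjacent vertices $s_e$ and $t_e$, each with neighborhood $W_e$.
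\end{itemize}
The terminal pairs are $\{s_e,t_e\}$ and $\{\pi(u,e),\pi(v,e)\}$, for all $e=uv$. So $k\leq 14m$, and $G$ has size polynomial in $m$ and $r$.

\smallskip
\noindent{\bf The graph $G$ is theta-free.}
The neighborhoods of $s_e$ and $t_e$ are cliques, so these vertices lie in no theta. A theta has no clique cutset, and $Q_e$ separates $W_e\cup\{s_e,t_e\}$ from the rest of $G$. So a theta would lie in $L(\Gamma)$ or in some $Q_e\cup W_e$. These graphs are claw-free, whereas a theta contains a claw.

\smallskip
\noindent{\bf Equivalence.}
Let $e$ precede $e'$ at $v$. The port $(v,e,a)$ is to the left of the port $(v,e',a')$ if and only if $a\leq a'$.

Suppose that $\varphi$ is a labeling. For the $j$th edge $e$ at $v$, start with $\pi(v,e)$ and follow row $j$ to the column of the port $(v,e,\varphi(v,e))$. Follow this column to the port, and then go to $x_e$. The columns used increase with $j$, so these paths are disjoint inside $\Gamma_v$. Joining them at the vertices $x_e$ gives vertex-disjoint paths of $\Gamma$, and so pairwise anticomplete paths of $L(\Gamma)$. Together with the paths $s_e\,w_{e,\varphi(u,e),\varphi(v,e)}\,t_e$, they form a solution.

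Conversely, consider a solution. For each $e=uv$, the path from $s_e$ to $t_e$ contains some $w_{e,a,b}$, and we set $\varphi(u,e)=a$ and $\varphi(v,e)=b$. The $|E(B)|$ paths for the pairs $\{\pi(u,e),\pi(v,e)\}$ avoid $N[s_f]\cup\{t_f\}$ for all $f$, so they lie in $L(\Gamma)$. They yield vertex-disjoint paths of $\Gamma$ between the corresponding pendant edges.

Each of these paths joins two different grids, so it contains some $x_f$. By counting, it contains exactly one. Since $B$ is simple, the path for $e$ contains $x_e$. Its two edges at $x_e$ are non-adjacent to $w_{e,a,b}$ in $G$, so they lead to the ports $(u,e,a)$ and $(v,e,b)$. Thus $\Gamma_v$ contains disjoint paths from the vertices $(j,0)$ to the corresponding ports $(v,e,\varphi(v,e))$. In a plane graph, two paths whose ends alternate on the outer cycle must meet. So these ports appear from left to right in the order of $j$, and $\varphi$ is a labeling.

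Both assertions follow, since $k=\mathcal O(m)$.
\end{proof}

In the graphs built above, every induced subgraph with no clique cutset is claw-free, and on claw-free graphs the problem is fixed-parameter tractable~\cite{GPL}. So the factor $n^{2k}$ in the general clique cutset reduction of~\cite[Section~4.1]{RTV} cannot be replaced by $f(k)\,n^{\mathcal O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$. Our graphs contain wheels, so Theorem~\ref{th:hard} does not decide whether the problem is fixed-parameter tractable on (theta, wheel)-free graphs.

\end{document}
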